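\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\all}{\mathsf{all}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\upp}{\mathsf{up}}
\newcommand{\eps}{\varepsilon}

\title{The reducts of the random ordered graph, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification of the reducts of the random ordered graph, due to Bodirsky, Pinsker, and Pongr\'acz. We also correct their count. Up to first-order interdefinability there are $42$ reducts in total rather than $44$, so that $40$ of them are proper and non-trivial.
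\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Cameron~\cite{Cam}, the order of the rationals has exactly five reducts. Here a \emph{reduct} of a structure $\Delta$ is a relational structure on the same domain whose relations are first-order definable in $\Delta$ without parameters, and two reducts are \emph{equivalent}, and counted once, iff each is a reduct of the other. Thomas~\cite{Tho} proved the same for the random graph, and Bennett~\cite{Ben} for the random tournament. Later classifications include the random partial order~\cite{Poset} and the random permutation~\cite{LP}. Much of this work was prompted by Thomas' conjecture that countable homogeneous structures in a finite relational language have finitely many reducts, to which a counterexample has just been announced~\cite{CFKP}.

The \emph{random ordered graph} $\Delta=(D;<,E)$ is the Fra\"iss\'e limit of the finite graphs with a linear order on their vertices. The order of the rationals, the random graph, and the random tournament are all among its reducts. The reducts of $\Delta$ were classified by Bodirsky, Pinsker, and Pongr\'acz~\cite{BPP}. Their proof, the only one we know of, uses the three classifications of Cameron, Thomas, and Bennett. It first reduces the problem to order preserving functions. It then finds homogeneous presentations of arity at most four for the order preserving groups, and examines several dozen possible behaviors of a canonical function on up to four orbits.

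In this article we prove the classification without these ingredients. Apart from standard facts on homogeneous structures, we assume only the Ramsey theorem for finite ordered graphs. The theorems of Cameron, Thomas, and Bennett quoted above come out as special cases.

The statement itself needs a correction. Theorem~1 of~\cite{BPP} asserts that there are $42$ reducts besides $\Delta$ and $(D;=)$, hence $44$ in total. \emph{As printed, this is false.} The list in~\cite{BPP} is complete, but two reducts occur in it twice. We prove that there are $42$ reducts \emph{including} $\Delta$ and $(D;=)$, and we determine their lattice. The two coincidences follow from a short direct argument (Lemma~\ref{lem:collapse} and Section~\ref{sect:compare}) which does not depend on our classification proof.

Our strategy is to show that everything a closed supergroup of $\Aut(\Delta)$ does to a finite ordered graph can be done by elementary \emph{moves} which the group admits. This is easy for a map which disturbs the structure at a single vertex. The new point is that the general case reduces to this one. Given a canonical function, we transport a finite set into a single orbit, one vertex at a time. Two consecutive images then differ at just one vertex, and the easy case applies. Hence we never have to list the behaviors of canonical functions, and the order and the edges can be treated together.

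Several ideas are taken from earlier work. Our eleven moves are finite versions of the generators found in~\cite{BPP}, and our sporadic conditions are modelled on the relations $R_3^l$, $R_3^u$, $S_4$ of that paper. Building a move by repeating an operation on one vertex, and isolating one pair by adding up four changes, are also devices from~\cite{BPP}. Parity invariants are familiar from graph switching~\cite{Sei}. The use of structural Ramsey theory for reducts goes back to Thomas~\cite{Tho}, and canonization over constants (Lemma~\ref{lem:canon}) is due to Bodirsky, Pinsker, and Tsankov~\cite{BP,BPT}.

\vspace{.3cm}
\noindent{\bf Outline of the article.}
Section~\ref{sect:catalog} describes the groups and states the theorem. Section~\ref{sect:overview} introduces the moves and reduces the main step to two cases, which are settled in Sections~\ref{sect:one} and~\ref{sect:canonical}. Section~\ref{sect:count} contains the count and the comparison with~\cite{BPP}.

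\section{A Catalog of the Groups}\label{sect:catalog}

Since $\Delta$ is $\omega$-categorical, taking automorphism groups is an antiisomorphism from its reducts, up to equivalence, onto the subgroups of $\Sym(D)$ which contain $\Aut(\Delta)$ and are closed under pointwise convergence (see~\cite{Hod}). We work with these groups. Recall also that $\Delta$ is homogeneous, and that it is characterized among countable ordered graphs by the \emph{extension property}: for every finite set $F$ of vertices there is a vertex outside $F$ with any prescribed position relative to $F$ and any prescribed set of neighbors in $F$.

\subsection{Differences of ordered graphs}
Let $K:=\mathbb F_2^2$ and $\eps:=(0,1)$. We call $(1,0)$ and $(1,1)$ the \emph{reversing} elements of $K$. For distinct vertices $x,y$ of an ordered graph $A$, let $A(x,y)\in K$ have first coordinate $1$ iff $x>y$, and second coordinate $1$ iff $x$ and $y$ are adjacent. If $A$ and $B$ have the same vertices, then their \emph{difference} $\delta=B-A$ is symmetric, and we view it as a function on unordered pairs. Its two coordinates record where the orders disagree and where the edges disagree.

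For an injection $f$ into the vertex set of $A$, the ordered graph $f^*A$ is defined by $(f^*A)(x,y):=A(f(x),f(y))$. The restriction of $A$ to a set $S$ is denoted by $A|S$. We now list $42$ conditions on pairs $(A,B)$ of ordered graphs with the same vertices, writing $\delta=B-A$.

\subsection{Linear conditions}
Let $Z,U,W$ be subspaces of $K$ with $Z\subseteq U\cap W$. The \emph{condition $(Z,U,W)$} says that for all distinct vertices $w,x,y,z$,
\begin{align*}
\delta(w,x)+\delta(x,y)+\delta(y,z)+\delta(z,w)&\in Z,\\
\delta(x,y)+\delta(y,z)+\delta(z,x)&\in U,\\
\delta(x,y)+\delta(y,z)&\in W.
\end{align*}
The subspaces of $K$ are $0$, three lines, and $K$. Counting by the dimension of $Z$, we find $5^2+3\cdot 2^2+1=38$ such conditions.

\subsection{Sporadic conditions}
In the remaining four conditions, $<$ is the order of $A$.
\begin{itemize}
\item[(S1)] The orders of $A$ and $B$ are equal, and $\delta(x,z)=\delta(y,z)$ whenever $x<y<z$.
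\item[(S2)] The orders are equal, and $\delta(x,y)=\delta(x,z)$ whenever $x<y<z$.
\item[(S3)] The orders are equal, and $\delta(w,y)+\delta(w,z)+\delta(x,y)+\delta(x,z)=0$ whenever $w<x<y<z$.
\item[(S4)] The orders are equal or opposite, and the equation in (S3) holds whenever $w<x<y<z$.
\end{itemize}

\subsection{The classification}
Each of the $42$ conditions defines an equivalence relation which is invariant under renaming vertices and can be tested on finite subsets. Therefore the permutations $g$ of $D$ for which $(\Delta,g^*\Delta)$ satisfies the condition form a closed group containing $\Aut(\Delta)$. We call it the \emph{group of the condition}.

For example, take $Z=U=W$. The subspaces $0$ and $K$ give $\Aut(\Delta)$ and $\Sym(D)$. The lines spanned by $\eps$, $(1,0)$, and $(1,1)$ give the automorphism groups of $(D;<)$, of $(D;E)$, and of the random tournament $(D;T)$, where $T(x,y)$ holds for distinct $x,y$ iff $x<y\Leftrightarrow E(x,y)$.

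\begin{thm}\label{thm:main}
The groups of the $42$ conditions are pairwise distinct, and every closed group containing $\Aut(\Delta)$ is one of them. Thus the random ordered graph has exactly $42$ reducts up to equivalence, and exactly $40$ other than $\Delta$ and $(D;=)$.
\end{thm}

\section{Overview of the Proof}\label{sect:overview}

Let $G\supseteq\Aut(\Delta)$ be a closed group. For finite ordered graphs $A,B$ with the same vertices, write $A\sim B$ iff $B=(g\circ e)^*\Delta$ for some embedding $e\colon A\to\Delta$ and some $g\in G$. For infinite $A,B$, write $A\sim B$ iff this holds on all finite subsets. Since $\Delta$ is homogeneous and $G$ is closed, $\sim$ is an equivalence relation, and for every permutation $g$ of $D$,
\begin{equation}\label{eq:determines}
g\in G\quad\text{iff}\quad g^*\Delta\sim\Delta .
\end{equation}
Moreover, $A\sim B$ implies $f^*A\sim f^*B$ for every injection $f$. In particular, if $B\sim\Delta$, then $A\sim e^*B$ for every embedding $e\colon A\to\Delta$. We use this constantly.

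\begin{defn}\label{def:moves}
A \emph{move} is one of the following rules for changing a finite ordered graph, where $u\in K\setminus\{0\}$.
\begin{itemize}
\item $\all(u)$: add $u$ to all pairs.
\item $\cut(u)$: add $u$ to all pairs with exactly one vertex in some initial segment.
\item $\pair(u)$: add $u$ to one pair, whose vertices must be consecutive if $u$ is reversing.
\item $\low$: add $\eps$ to all pairs inside some initial segment.
\item $\upp$: add $\eps$ to all pairs inside some final segment.
\end{itemize}
We say that $G$ \emph{admits} a move iff $A\sim B$ whenever $B$ arises from $A$ by an application of it. The set of moves admitted by $G$ is denoted by $M(G)$.
\end{defn}

For reversing $u$, the first three moves reverse the order, rotate it, and transpose two consecutive vertices, respectively. It is convenient to allow $u=0$ in the notation; such a rule does nothing and is always admitted.

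\begin{lem}\label{lem:moves}
Fix a move, a finite ordered graph $A$, and a set $S$ of its vertices.
\begin{enumerate}
\item Every application of the move can be undone by another one.
\item An application to $A$ either leaves $A|S$ unchanged or restricts to an application to $A|S$.
\item Every application to $A|S$ is the restriction of a sequence of applications to $A$.
\end{enumerate}
\end{lem}
\begin{proof}
Only (3) for $\pair(u)$ with $u$ reversing is not immediate. If $x<y$ are consecutive in $S$, push $x$ upwards in $A$, one place at a time, until it has passed $y$.
\end{proof}

For finite $A,B$, write $A\approx B$ iff a sequence of applications of moves in $M(G)$ leads from $A$ to $B$. For infinite $A,B$, we again require this on all finite subsets. By Lemma~\ref{lem:moves}, $\approx$ is an equivalence relation, and $A\approx B$ implies $f^*A\approx f^*B$. Clearly it also implies $A\sim B$. The converse is the heart of the classification.

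\begin{prop}\label{prop:main}
If $A\sim B$, then $A\approx B$.
\end{prop}

Together with~\eqref{eq:determines}, this yields the following corollary. After that it only remains to see which sets of moves occur, which we do in Section~\ref{sect:count}.

\begin{cor}\label{cor:main}
Closed groups $G,H\supseteq\Aut(\Delta)$ satisfy $G\subseteq H$ iff $M(G)\subseteq M(H)$.
\end{cor}

We need two standard tools. The first is compactness. Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets with union $D$, and let $B_n$ be an ordered graph on $F_n$. By K\H{o}nig's lemma, there is an ordered graph on $D$ each of whose finite restrictions is a restriction of infinitely many $B_n$. We call it a \emph{limit} of the $B_n$. The second tool is the Ramsey theorem for ordered graphs, in which copies are induced substructures.

\begin{thm}[Abramson and Harrington~\cite{AH}; Ne\v{s}et\v{r}il and R\"odl~\cite{NR}]\label{thm:ramsey}
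For all finite ordered graphs $S,A$ and all $r\geq1$ there is a finite ordered graph $R$ such that every $r$-coloring of the copies of $S$ in $R$ is constant on the copies of $S$ inside some copy of $A$.
\end{thm}

Apply this successively to the finitely many isomorphism types of injective $k$-tuples. It follows that for every finite coloring of the injective $k$-tuples of $D$, every finite ordered graph has a copy in $\Delta$ within which isomorphic tuples have the same color.

\begin{defn}
Let $C\subseteq D$ be finite and non-empty, and let $\Aut(\Delta,C)$ be its pointwise stabilizer in $\Aut(\Delta)$. By an \emph{orbit} we mean an orbit of $\Aut(\Delta,C)$ on $D\setminus C$. Thus $x$ and $y$ share an orbit iff $\Delta(x,c)=\Delta(y,c)$ for all $c\in C$. An ordered graph $B$ on a subset of $D\setminus C$ is \emph{canonical} iff $B(x,y)$ depends only on $\Delta(x,y)$, the orbit of $x$, and the orbit of $y$.
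\end{defn}

\begin{lem}[cf.~\cite{BP,BPT}]\label{lem:canon}
For every $g\in G$ and every finite non-empty $C\subseteq D$ there is $B\sim\Delta$ which agrees with $g^*\Delta$ on $C$ and is canonical on $D\setminus C$.
\end{lem}
\begin{proof}
Let $\bar c$ enumerate $C$. For each tuple $\bar a$ isomorphic to $\bar c$, fix $\gamma_{\bar a}\in\Aut(\Delta)$ sending $\bar a$ to $\bar c$. Give each injective tuple $(\bar a,x,y)$ the color $\Delta(g\gamma_{\bar a}(x),g\gamma_{\bar a}(y))$, and all other tuples of this length the color $0$. For finite $F\supseteq C$, let $e_0\colon\Delta|F\to\Delta$ be an embedding in whose image isomorphic tuples have the same color. Then $e:=\gamma_{e_0(\bar c)}\circ e_0$ fixes $C$ pointwise. So $(g\circ e)^*\Delta$ agrees with $g^*\Delta$ on $C$, is canonical on $F\setminus C$, and is $\sim$-equivalent to $\Delta|F$. Let $F$ exhaust $D$ and take a limit.
\end{proof}

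For such $B$, we will show that $B\approx\Delta$ on $D\setminus C$ (Proposition~\ref{prop:canonical}), and that this implies $B\approx\Delta$ on all of $D$ (Corollary~\ref{cor:cofinite}). Both statements are derived from the case of a single vertex.

\section{The One-Vertex Case}\label{sect:one}

In this section we prove the following.

\begin{prop}\label{prop:one}
Let $c\in D$, and let $B\sim\Delta$ agree with $\Delta$ on $D\setminus\{c\}$. Then $B\approx\Delta$.
\end{prop}

If $G$ admits $\pair(\eps)$, then replacing the edges of $B$ by those of $\Delta$ affects neither the hypothesis nor the conclusion. So we may assume:
\begin{equation}\label{eq:edges}
\text{if $G$ admits $\pair(\eps)$, then $B$ has the same edges as $\Delta$.}
\end{equation}
Set $\varphi(x):=B(c,x)-\Delta(c,x)$ for $x\neq c$.

\begin{lem}\label{lem:sides}
If $x,x'$ lie on the same side of $c$ in $\Delta$, and also lie on the same side of $c$ in $B$, then $\varphi(x)=\varphi(x')$.
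\end{lem}
\begin{proof}
Otherwise $\varphi(x)+\varphi(x')=\eps$. Any $x''$ between $x$ and $x'$ in $\Delta$ is between them in $B$ as well, so $\varphi(x'')\in\{\varphi(x),\varphi(x')\}$. Replacing $x$ or $x'$ by a suitable such $x''$ if necessary, we may assume that exactly one of them is adjacent to $c$ in $\Delta$. Then $B(c,x)=B(c,x')$.

Let $A,A'$ be finite ordered graphs which differ by $\eps$ on one pair $\{v,y\}$ and agree elsewhere. Choose the names so that $A(v,y)=\Delta(c,x)$ and $A'(v,y)=\Delta(c,x')$. As $c$ is not between $x$ and $x'$, the extension property gives an embedding $e\colon A\to\Delta$ with $e(v)=c$ and $e(y)=x$, such that each other vertex is sent outside the closed interval spanned by $x,x'$, to a vertex adjacent to both or neither of them. Sending $y$ to $x'$ instead, we obtain an embedding $e'\colon A'\to\Delta$. Now
\[
A\sim e^*B=e'^*B\sim A'.
\]
So $G$ admits $\pair(\eps)$. By~\eqref{eq:edges}, this contradicts $\varphi(x)+\varphi(x')=\eps$.
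\end{proof}

By the \emph{$(\alpha,\beta)$-change at a vertex $v$} we mean adding $\alpha$ to all pairs $\{x,v\}$ with $x<v$, and $\beta$ to all pairs $\{v,y\}$ with $v<y$.

\begin{lem}\label{lem:sameorder}
If $B$ and $\Delta$ have the same order, then $B\approx\Delta$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:sides}, $B$ arises from $\Delta$ by an $(\alpha,\beta)$-change at $c$, where $\alpha,\beta\in\{0,\eps\}$. We may assume $(\alpha,\beta)\neq(0,0)$. A finite ordered graph can be embedded into $\Delta$ with any chosen vertex sent to $c$, so the $(\alpha,\beta)$-change at any of its vertices preserves its $\sim$-class.

Performing the $(\eps,\eps)$-change at all vertices of an initial segment gives $\cut(\eps)$. In the same way the $(\eps,0)$-change gives $\low$, and the $(0,\eps)$-change along a final segment gives $\upp$. So $G$ admits the move corresponding to $(\alpha,\beta)$. Conversely, on a finite set containing $c$, the change at $c$ consists of two applications of this move, to segments which differ only by $c$.
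\end{proof}

\begin{lem}\label{lem:jump}
If $B$ and $\Delta$ have different orders, then $G$ admits $\pair(u)$ for some reversing~$u$.
\end{lem}
\begin{proof}
Say some $y>c$ lies below $c$ in $B$; the other case is the mirror image. Then every $x<y$ other than $c$ lies below $c$ in $B$. By Lemma~\ref{lem:sides}, $\varphi$ has a constant non-reversing value $\alpha$ on $(-\infty,c)$ and a constant reversing value $\beta$ on $(c,y)$. Using embeddings into $(-\infty,y)$, we see that the $(\alpha,\beta)$-change at any vertex of any finite ordered graph preserves its $\sim$-class.

Let $w$ be the successor of $v$ in a finite ordered graph $A$, and obtain $A'$ by adding the reversing element $\alpha+\beta$ to $\{v,w\}$. The $(\alpha,\beta)$-change at $v$ adds $\beta$ to this pair in $A$, and adds $\alpha$ to it in $A'$. On all other pairs it acts alike in $A$ and $A'$. The two results are therefore equal, and so $A\sim A'$.
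\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Lemma~\ref{lem:sameorder} proves the proposition when the orders agree. Otherwise take $u$ from Lemma~\ref{lem:jump}, and obtain $B'$ from $B$ by adding $u$ to all pairs on which the orders of $B$ and $\Delta$ disagree. On a finite set this amounts to pushing $c$ back to its place by $\pair(u)$, so $B'\approx B$. Now $B'$ satisfies the hypothesis of the proposition and has the order of $\Delta$. Hence $B'\approx\Delta$.
\end{proof}

\begin{cor}\label{cor:cofinite}
Let $C\subseteq D$ be finite. If $B\sim\Delta$, and $B\approx\Delta$ on $D\setminus C$, then $B\approx\Delta$.
\end{cor}
\begin{proof}
Every cofinite subset of $D$ induces a copy of $\Delta$, so by induction we may assume $C=\{c\}$. Let $F\ni c$ be finite. By Lemma~\ref{lem:moves}(3), the moves which turn $B$ into $\Delta$ on $F\setminus\{c\}$ extend to $F$. They yield $B_F\approx B|F$ which agrees with $\Delta$ on $F\setminus\{c\}$. Let $B'$ be a limit of the $B_F$ as $F$ exhausts $D$. Then $B'\approx B$, and $B'$ agrees with $\Delta$ on $D\setminus\{c\}$. Proposition~\ref{prop:one} gives $B'\approx\Delta$.
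\end{proof}

\section{The Canonical Case}\label{sect:canonical}

Fix a finite non-empty $C\subseteq D$, and put $D':=D\setminus C$ and $\Delta':=\Delta|D'$. Our aim is the following.

\begin{prop}\label{prop:canonical}
If $B\sim\Delta'$ is canonical, then $B\approx\Delta'$.
\end{prop}

As before, we may assume that~\eqref{eq:edges} holds on $D'$, since the replacement of edges keeps $B$ canonical. Let $\delta:=B-\Delta'$. On $D$, the symbol $<$ always denotes the order of $\Delta$.

\subsection{Differences between orbits}

\begin{lem}\label{lem:linear}
For $x<y$ in $D'$, the value $\delta(x,y)$ depends only on the orbit $X$ of $x$ and the orbit $Y$ of $y$.
\end{lem}
\begin{proof}
By canonicity, $\delta(x,y)$ takes one value $d_1$ on such pairs which are edges of $\Delta$, and one value $d_0$ on those which are not. Choose $x_1,x_2\in X$ below $y_1,y_2\in Y$ with $E(x_i,y_j)$ iff $i=j$. If exactly one of $d_0,d_1$ were reversing, then $x_1,y_1,x_2,y_2$ would form a cycle in the order of $B$. Hence $d_0+d_1\in\{0,\eps\}$.

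Suppose $d_0+d_1=\eps$. Then $B(x,y)$ is the same for all $x<y$ with $x\in X$ and $y\in Y$. Let $A,A'$ be finite ordered graphs which differ by $\eps$ on one pair $v<w$ and agree elsewhere. Choose embeddings $e,e'$ of $A,A'$ into $\Delta'$ which send the vertices up to and including $v$ into $X$, and the others into $Y$. By canonicity, $A\sim e^*B=e'^*B\sim A'$. So $G$ admits $\pair(\eps)$, and~\eqref{eq:edges} contradicts $d_0+d_1=\eps$.
\end{proof}

We denote this value by $d(X,Y)$. Fix an orbit $L$ below all of $C$ and an orbit $R$ above all of $C$. Every finite ordered graph embeds into $L$, so
\begin{equation}\label{eq:all}
G\text{ admits }\all(d(L,L)).
\end{equation}

\begin{lem}\label{lem:rotate}
There is $B'\approx B$ which satisfies the conclusion of Lemma~\ref{lem:linear}, has the same value $d(L,L)$, and for which $d(L,L)+d(L,R)$ is not reversing.
\end{lem}
\begin{proof}
We may assume that $u:=d(L,L)+d(L,R)$ is reversing. Given a finite ordered graph, embed it with its last vertex in $R$ and the others in $L$, pull back $B$, and apply $\all(d(L,L))$. This preserves the $\sim$-class. Its effect is to add $u$ to all pairs containing the last vertex, which thereby becomes the first. Doing this repeatedly, we see that $G$ admits $\cut(u)$.

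In $B$, one of the sets $L,R$ lies entirely below the other. Let $I$ be the smallest initial segment of $B$ containing the lower one. Since $\Aut(\Delta,C)$ preserves $B$, $L$, and $R$, it preserves $I$. So $I$ is a union of orbits, and it contains exactly one of $L,R$. Obtain $B'$ by adding $u$ to all pairs with exactly one vertex in $I$.
\end{proof}

We replace $B$ by $B'$; assumption~\eqref{eq:edges} will not be needed again.

\subsection{Exchanging one vertex}

\begin{lem}\label{lem:exchange}
Let $a\in D'$ and $b\in L$ with $b<a$, and let
\[
Y:=\{y\in D'\setminus\{a,b\}\;|\;\Delta(y,a)=\Delta(y,b)\}.
\]
Let $f\colon Y\cup\{b\}\to D'$ fix $Y$ pointwise and send $b$ to $a$. Then $f^*B\approx B|(Y\cup\{b\})$.
\end{lem}
\begin{proof}
Put $P:=B|(Y\cup\{b\})$. Since $f$ is a partial isomorphism of $\Delta'$, we have $f^*B\sim f^*\Delta'\sim P$. Moreover, $f^*B$ and $P$ agree on $Y$. By Proposition~\ref{prop:one}, it therefore suffices to show that $P$ is isomorphic to $\Delta$. We verify the extension property.

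Choose $l\in Y\cap L$ with $l<b$, and $r\in Y\cap R$. By Lemma~\ref{lem:rotate}, $\delta(l,b)$ and $\delta(b,r)$ have the same first coordinate, so $b$ lies between $l$ and $r$ in $P$. It is enough to consider finite sets $F\subseteq Y\cup\{b\}$ which contain $l,b,r$. Then $b$ is not an endpoint of $P|F$. Hence every position for a new vertex in $P|F$ is immediately before or immediately after some $z\in F\setminus\{b\}$.

Let $X$ be the orbit of $z$. Choose a new vertex $z'\in X$ so close to $z$ in $\Delta$ that no element of $F\cup C\cup\{a\}$ separates them. We are free to prescribe, in $\Delta$, the side of $z$ on which $z'$ lies and the neighbors of $z'$ in $F$. We also make $z'$ adjacent to $a$ iff it is adjacent to $b$, so that $z'\in Y$. Whatever we prescribe, Lemma~\ref{lem:linear} gives
\[
\delta(z',z)=d(X,X)\qquad\text{and}\qquad\delta(z',x)=\delta(z,x)\quad\text{for }x\in F\setminus\{z\}.
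\]
So in $P$, too, no element of $F$ separates $z'$ from $z$. Since these differences do not depend on our prescriptions, we can obtain either side of $z$ and any set of neighbors in $F$ in the ordered graph $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:canonical}]
Let $F\subseteq D'$ consist of $a_1<\dots<a_n$. Choose $b_1<\dots<b_n$ in $L$, all below $a_1$, such that
\[
\Delta(b_i,b_j)=\Delta(b_i,a_j)=\Delta(a_i,a_j)\qquad\text{for all }i<j.
\]
For $0\leq i\leq n$, let $e_i$ send $(a_1,\dots,a_n)$ to $(b_1,\dots,b_i,a_{i+1},\dots,a_n)$. For $i\geq 1$, apply Lemma~\ref{lem:exchange} with $a=a_i$ and $b=b_i$. The range of $e_i$ lies in $Y\cup\{b\}$, and $e_{i-1}=f\circ e_i$. Hence $e_{i-1}^*B\approx e_i^*B$, and altogether $B|F\approx e_n^*B$. Finally, $e_n$ embeds $\Delta|F$ into $L$, so $e_n^*B\approx\Delta|F$ by~\eqref{eq:all}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
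It suffices to show that $g^*\Delta\approx\Delta$ on $C$, for all $g\in G$ and all finite non-empty $C\subseteq D$. Take $B$ from Lemma~\ref{lem:canon}. Proposition~\ref{prop:canonical} and Corollary~\ref{cor:cofinite} give $B\approx\Delta$, and $B$ agrees with $g^*\Delta$ on $C$.
\end{proof}

\section{Counting the Reducts}\label{sect:count}

\subsection{Implications between moves}
Let $Z$, $U$, and $W$ be the sets of those $u\in K$ for which $G$ admits $\pair(u)$, $\all(u)$, and $\cut(u)$, respectively.

\begin{lem}\label{lem:subspaces}
The sets $Z,U,W$ are subspaces of $K$, and $Z\subseteq U\cap W$. If $\eps\in Z$, then $G$ admits $\low$ and $\upp$.
\end{lem}
\begin{proof}
Closure under addition follows by applying two moves to the same set of pairs. The only exception is that two distinct reversing elements of $Z$ allow us at first to add $\eps$ only to consecutive pairs. But then we can make any pair consecutive by transpositions, add $\eps$ to it, and undo the transpositions.

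If $\eps\in Z$, then edges can be changed at will. If $u\in Z$ is reversing, then $\pair(u)$ can produce any order, and in doing so it adds $u$ to exactly those pairs whose order changes. This includes $\all(u)$ and $\cut(u)$.
\end{proof}

The next implication is the one missing from~\cite{BPP}.

\begin{lem}\label{lem:collapse}
If $G$ admits $\low$ or $\upp$, and admits $\cut(u)$ for some reversing $u$, then $G$ admits $\pair(\eps)$.
\end{lem}
\begin{proof}
We can complement the graph inside any interval: rotate the interval into an initial or final segment by $\cut(u)$, apply $\low$ or $\upp$ to it, and undo the rotation. Given $x<y$, do this for each of $[x,y]$, $(x,y]$, $[x,y)$, and $(x,y)$. The pair $\{x,y\}$ lies in one of these intervals, and every other pair lies in an even number of them.
\end{proof}

\begin{lem}\label{lem:list}
The set $M(G)$ is one of the following $42$ sets:
\begin{itemize}
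\item for subspaces $Z,U,W$ with $Z\subseteq U\cap W$, the set $M(Z,U,W)$ which consists of the moves $\pair(z)$, $\all(u)$, $\cut(w)$ for non-zero $z\in Z$, $u\in U$, $w\in W$, together with $\low$ and $\upp$ if $\eps\in Z$;
\item $M_1:=\{\all(\eps),\low\}$;
\item $M_2:=\{\all(\eps),\upp\}$;
\item $M_3:=\{\all(\eps),\low,\upp,\cut(\eps)\}$;
\item $M_4:=M_3\cup\{\all(1,0),\all(1,1)\}$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:subspaces}, we are in the first case unless $G$ admits $\low$ or $\upp$ and $\eps\notin Z$. Assume this. Then $\eps\in U$, by taking the whole vertex set as the segment. Lemma~\ref{lem:collapse} gives $W\subseteq\{0,\eps\}$, and hence $Z=0$.

The moves $\low$, $\upp$, and $\cut(\eps)$, applied to the same partition into two segments, add up to $\all(\eps)$. So if $G$ admits two of them, then it admits the third. For $U=\{0,\eps\}$ this leaves $M_1$, $M_2$, and $M_3$. If $U=K$, then conjugation by $\all(1,0)$ exchanges $\low$ and $\upp$, and we obtain $M_4$.
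\end{proof}

\subsection{All sets occur}

\begin{lem}\label{lem:realize}
The group of a condition from Section~\ref{sect:catalog} admits a move iff $(A,B)$ satisfies the condition whenever $B$ arises from $A$ by that move.
\end{lem}
\begin{proof}
For this group, $A\sim B$ implies that $(A,B)$ satisfies the condition, which gives one direction. For the other, consider the injections $p$ from finite sets $F\subseteq D$ into $D$ such that $p^*\Delta$ arises from $\Delta|F$ by a sequence of applications of the move. By Lemma~\ref{lem:moves}(1), this family is closed under inverses. By Lemma~\ref{lem:moves}(3) and the extension property, each member extends within the family to any further vertex. Going back and forth, we extend any member to a permutation which is the union of a chain of members. This permutation belongs to the group of the condition, and so the group admits the move.
\end{proof}

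\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:main} and Lemma~\ref{lem:list}, it suffices to show that the groups of the conditions $(Z,U,W)$ and (S1)--(S4) have the sets of moves $M(Z,U,W)$ and $M_1,\dots,M_4$, which are pairwise distinct. We use Lemma~\ref{lem:realize}. The three sums in the condition $(Z,U,W)$ take exactly the following values on applications of the moves.
\[
\begin{array}{l|ccc}
&\text{four terms}&\text{three terms}&\text{two terms}\\\hline
\all(u)&0&u&0\\
\cut(u)&0&0&0,u\\
\pair(u)&0,u&0,u&0,u\\
\low,\ \upp&0,\eps&0,\eps&0,\eps
\end{array}
\]
As $Z\subseteq U\cap W$, the group of this condition admits precisely the moves in $M(Z,U,W)$.

Now consider (S1)--(S4). For reversing $u$, the requirements on the orders exclude $\cut(u)$ and $\pair(u)$, while $\all(u)$ satisfies only (S4). The move $\pair(\eps)$ violates each of the equations. For $\all(\eps)$, $\low$, $\upp$, and $\cut(\eps)$, the value $\delta(x,y)$ with $x<y$ is, respectively, a constant, a function of $y$, a function of $x$, and a sum of a function of $x$ and a function of $y$. So all four satisfy (S3) and (S4), the first two satisfy (S1), and the first and third satisfy (S2). On three vertices $x<y<z$, applying $\upp$ to $\{y,z\}$ or $\cut(\eps)$ to $\{x\}$ violates (S1). Symmetrically, $\low$ and $\cut(\eps)$ violate (S2).
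\end{proof}

By Corollary~\ref{cor:main}, the lattice of closed supergroups of $\Aut(\Delta)$ is thus the family of sets in Lemma~\ref{lem:list}, ordered by inclusion. In particular, for each non-zero $u\in K$, exactly five groups have $u\in Z$. These are the five reducts of $(D;<)$, of $(D;E)$, or of $(D;T)$ found by Cameron, Thomas, and Bennett.

\subsection{Comparison with the earlier count}\label{sect:compare}
We refer to the arXiv version of~\cite{BPP}. The groups called $a,\dots,k$ there are the smallest ones admitting the following moves.
\[
\begin{array}{cccccc}
a&b&c&d&e&f\\\hline
\all(1,0)&\cut(1,0)&\all(\eps)&\cut(\eps)&\all(1,1)&\cut(1,1)\\[2ex]
g&h&i&j&k&\\\cline{1-5}
\low&\upp&\pair(1,0)&\pair(\eps)&\pair(1,1)&
\end{array}
\]
So Corollary~\ref{cor:main} recovers the main structural result of~\cite{BPP}, that every closed supergroup of $\Aut(\Delta)$ is a join of some of these eleven groups.

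By its definition, $b$ contains a permutation which keeps the edges and exchanges the two sides of an irrational cut. Likewise, $g$ contains an order preserving permutation which complements the graph below such a cut. By Lemma~\ref{lem:collapse}, the join $b\vee g$ admits $\pair(\eps)$, and hence contains $j=\Aut(D;<)$ by~\eqref{eq:determines}. Since $d,g,h\subseteq j$, we obtain
\[
bdfgh=bfj\qquad\text{and}\qquad abdefgh=abefj,
\]
where a word denotes the join of its letters. These are counted as four different groups in~\cite{BPP}, which accounts for the difference between $44$ and $42$.

In the preservation table of~\cite[Section~6]{BPP}, the two sides of each equation are distinguished by a $4$-ary relation $S^D$, which is marked as invariant under $b$. Every tuple in $S^D$ has an even number of edges between its two smaller and its two larger entries, and every increasing tuple with this property is in $S^D$. Take $x_1<x_2<x_3<x_4$ with $\{x_1,x_2\}$ as the only edge. This tuple is in $S^D$. An element of $b$ changes its order to $x_2<x_3<x_4<x_1$ and keeps the edges, after which there is exactly one such edge. So $b$ does not preserve $S^D$.

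\end{document}
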